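\documentclass[12pt]{article}
\usepackage{microtype}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\let\le=\leqslant
\let\ge=\geqslant
\newcommand{\Ew}{\mathcal{E}_{\mathrm{w}}}
\newcommand{\dg}[1]{\mathbf{#1}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\sect}[1]{\medskip\fbox{\textbf{#1}}\ }

\begin{document}
\title{Non-splitting of weak degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

By two theorems of G.E.~Sacks, the computably enumerable [c.e.] Turing degrees are dense, and each nonzero one is the join of two smaller ones. A.~Lachlan~\cite{lachlan} showed that these theorems cannot be combined. Both have counterparts in the lattice $\Ew$ of weak (Muchnik) degrees of nonempty $\Pi^0_1$ classes: splitting was proved by S.~Binns~\cite{binns}, and density by S.~Binns, R.~Shore and S.~Simpson~\cite{bss}. For the strong (Medvedev) degrees of these classes, \cite{binns} also proves the combined statement, called \emph{dense splitting}: if $\dg p<\dg q$, then $\dg q$ is the join of two degrees strictly between $\dg p$ and $\dg q$. For $\Ew$ this statement has, to our knowledge, remained open. We prove that it is false, and that counterexamples exist below every nonzero degree (Theorem~\ref{th:nonsplit}). The main step is phrased in the vocabulary of A.~Shen's game approach to priority arguments~\cite{shen}, in a framework where a request restrains certain ``shadows'' of the candidates for the object under construction, and not the candidates themselves.

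\sect{1} We use the vocabulary of~\cite{shen}. To specify a \emph{framework}, one names a set of \emph{items} and a set of \emph{requests}, and says when one item \emph{may follow} another and when an item is \emph{compatible} with a request. If compatibility with $v$ implies compatibility with $u$, then $v$ \emph{dominates} $u$. An infinite sequence in which every item may follow its predecessor is called \emph{valid}. A \emph{condition} is a property of valid sequences that passes from a tail to the whole sequence.

Call a condition $\alpha$ \emph{enforceable} if, whenever an item $m$ is compatible with a request $u$, there are a request $v$ and an item $m'$ such that:
\begin{enumerate}
\item $v$ dominates $u$;
\item $m'$ may follow $m$ and is compatible with $v$;
\item every valid sequence of items compatible with $v$ satisfies $\alpha$.
\end{enumerate}
In Shen's game Alice plays items, while Bob plays requests and must eventually stop changing them. Provided that Alice never runs out of moves, Bob wins the game for an enforceable condition by playing $v$ forever. The next lemma is thus an easy relative of~\cite[Theorem~1]{shen}.

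\begin{lemma}\label{l:game}
Assume that some item is compatible with some request. If $\alpha_0,\alpha_1,\ldots$ are enforceable, then some valid sequence satisfies all of them.
\end{lemma}

\begin{proof}
Start with compatible $m_0,u_0$. Obtain $m_{k+1},u_{k+1}$ from $m_k,u_k$ by enforcing $\alpha_k$. Domination is transitive, so $m_{k+1},m_{k+2},\ldots$ are all compatible with $u_{k+1}$. This tail satisfies $\alpha_k$, and hence so does the whole sequence.
\end{proof}

\sect{2} A \emph{real} is an element of $2^\omega$. Strings are binary, and $[\eta]$ is the set of reals extending $\eta$. For tuples, ``prefix'' and ``extension'' are understood coordinatewise. A \emph{functional} is a computable monotone map from tuples of strings (of a fixed arity) to strings. Its value on a tuple of reals is the union of its values on the prefixes. It is \emph{total} there if this value is a real, and a statement such as $\Phi(y)\in C$ includes totality. We fix an effective list of functionals that represents all Turing reductions. All definability classes are lightface.

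For a set $M$ of reals, $M\up$ is the set of reals that compute a member of $M$. Weak degrees are ordered by
\[
\deg M\le\deg M'\iff M'\subseteq M\up,
\]
and $\deg M\vee\deg M'=\deg(M\up\cap {M'}\up)$; see the survey~\cite{hinman}. If $M$ is arithmetical, then so is $M\up$. We use the following published results.

\begin{itemize}
\item[(E)] (Simpson's embedding lemma~\cite{simpson}.) If $M\subseteq2^\omega$ is $\Sigma^0_3$ and $D\subseteq 2^\omega$ is a nonempty $\Pi^0_1$ class, then $\deg(M\cup D)\in\Ew$.
\item[(Q)] (Kleene; see~\cite[4D.3]{moschovakis}.) If $R(x,y)$ is $\Pi^1_1$, then so is the predicate ``$R(x,y)$ holds for some $y$ hyperarithmetical in $x$''.
\item[(S)] (Kreisel; see~\cite[4B.5]{moschovakis}.) If $R\subseteq\omega\times\omega$ is $\Pi^1_1$ and $\forall i\,\exists n\,R(i,n)$, then there is a hyperarithmetical function $g$ such that $R(i,g(i))$ for all $i$.
\end{itemize}

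For the rest of the paper, fix a nonzero $\dg d\in\Ew$ and a nonempty $\Pi^0_1$ class $D$ of degree $\dg d$. Thus $D$ has no computable members.

\sect{3} We first need a tree of mutually $1$-generic reals, obtained by the usual Kleene--Post method. A tuple $\bar X$ of reals is \emph{generic} if for every c.e.\ set $O$ of tuples of strings that contains no prefix of $\bar X$, some prefix of $\bar X$ has no extension in $O$.

\begin{lemma}\label{l:tree}
There are a real $Z\le_T\dg 0'$ that computes no member of $D$, and a $\dg 0'$-computable map $h$ from strings to strings, with $h(\sigma0)$ and $h(\sigma1)$ incompatible extensions of $h(\sigma)$, such that the set $T=h(2^\omega)$ has the following properties.
\begin{enumerate}
\item[\textup{(a)}] Every finite tuple of distinct members of $T$ is generic.
\item[\textup{(b)}] No such tuple computes a member of $D$.
\item[\textup{(c)}] If such a tuple computes $X\in T$, then $X$ is one of its coordinates.
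\item[\textup{(d)}] $Z$ computes $h(\sigma0^\infty)$ for every $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a computable tree whose set of paths is $D$. A tuple of strings \emph{defeats} $\Phi$ if $\Phi$ maps it outside this tree, or if the values of $\Phi$ on its extensions have bounded length. It \emph{decides} $O$ if it extends a member of $O$ or has no extension in $O$. Both properties are inherited by extensions and are $\dg0'$-enumerable. Every string has an extension that defeats a given unary $\Phi$, since otherwise we could compute a member of $D$. So a finite extension construction with oracle $\dg0'$ gives a generic $Z$ that computes no member of $D$.

Let $\bar c$ be a finite tuple of distinct columns of $Z$, each changed in finitely many places. Then $\bar c$ is generic. Moreover, every $\Phi$ is defeated by a prefix of $\bar c$. If $\Phi(\bar c)$ is total, this is because it is not in $D$. If it has length less than $b$, apply genericity to $\{\bar\rho: |\Phi(\bar\rho)|\ge b\}$.

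We define $h(\sigma)$ by induction on $|\sigma|$, together with a real $c_\sigma$ extending it. At each level the $c_\sigma$ will be finite modifications of distinct columns of $Z$. For the empty string take the empty string and the first column. To pass from level $e$ to level $e+1$, put $c_{\sigma0}=c_\sigma$. Let $c_{\sigma1}$ be a new column, modified so as to extend $h(\sigma)$ and to differ from $c_\sigma$ at the next position. For $|\tau|=e+1$, let $h(\tau)$ be the prefix of $c_\tau$ of length $l$. Here $l$ exceeds all the previous lengths and is so large that every tuple of distinct strings $h(\tau)$ of this level decides the first $e$ c.e.\ sets, and defeats the first $e$ functionals, of its arity. Such an $l$ exists and can be found using $\dg0'$. This gives (a) and (b). Also $h(\sigma0^\infty)=c_\sigma$, which gives (d).

For (c), suppose that $\Phi(\bar X)=X\in T$ is not a coordinate of $\bar X$. Apply (a) to $(\bar X,X)$ and the set of all $(\bar\rho,\rho)$ such that $\Phi(\bar\rho)$ is incompatible with $\rho$. Some prefix $(\bar\tau,\tau)$ has no extension in this set. This is absurd, since we can extend $\bar\tau$ along $\bar X$ until the output is longer than $\tau$, and then extend $\tau$ so as to disagree with it.
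\end{proof}

The class $T$ is $\Pi^0_1$ relative to $\dg0'$, hence $\Pi^0_2$. By (c) it has no computable members. We call $x$ the \emph{address} of $h(x)$.

\sect{4} The odd positions of an address will be used to transmit information. Say that $X\in T$ \emph{announces} a number $c$ if its address has a $1$ at some position $2\langle c,t\rangle+1$. Let $E(X)$ be the set of announced numbers. On $T$ the relation $c\in E(X)$ is $\Sigma^0_2$, since it says that $X$ extends $h(\sigma)$ for some $\sigma$ with a $1$ at such a position. Put
\[
T_\sigma=\{h(x) : x\in[\sigma]\text{ and } x(k)=0 \text{ for all odd } k\ge|\sigma|\}.
\]
These are the reals that announce nothing after $\sigma$. The even positions are free, so $T_\sigma$ is a perfect compact set.

A \emph{box} is a product $\Delta=T_{\sigma_1}\times\dots\times T_{\sigma_m}$, where $m\ge1$ and the $\sigma_i$ are pairwise incompatible. Its \emph{subboxes} are obtained by extending the $\sigma_i$ with no new $1$ at an odd position. They form a base for the topology of $\Delta$. Since the factors are perfect, any two boxes have subboxes whose product is again a box.

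A \emph{cell} is a set $\Psi(\Delta)$, where $\Delta$ is a box and the functional $\Psi$ is total on $\Delta$. By compactness, the statements ``$\Psi$ is total on $\Delta$'', ``$\Psi(\Delta)$ meets $[\eta]$'' and ``$\Psi(\Delta)$ is included in a given effectively open set'' are arithmetical in the indices.

In the next two lemmas, $\Delta_0\times\Delta_1$ is a box, $\Psi_i$ is total on $\Delta_i$, $\bar X_i\in\Delta_i$, and $y_i=\Psi_i(\bar X_i)$, for $i=0,1$.

\begin{lemma}\label{l:hull}
Let $K\subseteq2^\omega\times2^\omega$ be a $\Pi^0_1$ class containing $(y_0,y_1)$. Then there are subboxes $\Delta_i'\ni\bar X_i$ of $\Delta_i$ and a $\Pi^0_1$ class $K_0$ such that
\[
\Psi_0(\Delta_0')\subseteq K_0\quad\text{and}\quad K_0\times\Psi_1(\Delta_1')\subseteq K .
\]
\end{lemma}

\begin{proof}
The complement of $K$ is the union of the rectangles $[\eta_0]\times[\eta_1]$, where $(\eta_0,\eta_1)$ ranges over a c.e.\ set $O$ closed under extension. By genericity, $(\bar X_0,\bar X_1)$ has a prefix $(\bar\tau_0,\bar\tau_1)$ such that $(\Psi_0(\bar\rho_0),\Psi_1(\bar\rho_1))\notin O$ for all its extensions $(\bar\rho_0,\bar\rho_1)$. Choose $\Delta_i'\ni\bar X_i$ so that all its points extend $\bar\tau_i$. Let $K_0$ consist of the reals $a$ such that $(\eta,\Psi_1(\bar\rho))\notin O$ for every prefix $\eta$ of $a$ and every extension $\bar\rho$ of $\bar\tau_1$. This class is $\Pi^0_1$. The first inclusion follows from the choice of $(\bar\tau_0,\bar\tau_1)$, and the second from the definition of $K_0$.
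\end{proof}

\begin{lemma}\label{l:side}
Suppose that $\Theta(y_0,y_1)$ is a coordinate of $\bar X_0$. Then there are a subbox $\Delta_1'\ni\bar X_1$ of $\Delta_1$ and a $\Pi^0_1$ class $K_0\ni y_0$ with the following property: for each $a\in K_0$, all the total values $\Theta(a,y)$ with $y\in\Psi_1(\Delta_1')$ are equal and computable from $a$.
\end{lemma}

\begin{proof}
Let it be the $j$th coordinate, $X$. By genericity, $(\bar X_0,\bar X_1)$ has a prefix $(\bar\tau_0,\bar\tau_1)$ such that, for all its extensions $(\bar\rho_0,\bar\rho_1)$, the string $\Theta(\Psi_0(\bar\rho_0),\Psi_1(\bar\rho_1))$ is compatible with the $j$th coordinate of $\bar\rho_0$. For a real $a$ put
\[
W(a)=\{\Theta(\eta,\Psi_1(\bar\rho)) : \eta\text{ is a prefix of }a\text{ and }\bar\rho\text{ extends }\bar\tau_1\}.
\]
This set is c.e.\ in $a$, uniformly. Let $K_0$ be the $\Pi^0_1$ class of all $a$ such that the strings in $W(a)$ are pairwise compatible. Taking long prefixes of $\bar X_0$ for $\bar\rho_0$, we see that $W(y_0)$ consists of prefixes of $X$. So $y_0\in K_0$.

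Choose $\Delta_1'\ni \bar X_1$ so that all its points extend $\bar\tau_1$. If $a\in K_0$, $y\in\Psi_1(\Delta_1')$, and $\Theta(a,y)$ is total, then $\Theta(a,y)$ is the union of $W(a)$. It is therefore computable from $a$ and independent of $y$.
\end{proof}

\sect{5} Let $U_0,U_1,\ldots$ be the standard list of effectively open subsets of $2^\omega$. For an arbitrary $L\subseteq\omega$ put
\[
B(L)=\bigcap_{n\in L}U_n .
\]
We call $L$ \emph{safe} if $B(L)$ includes no cell. Equivalently, no functional maps a whole box into $B(L)$. Safety is an arithmetical property of $L$. The set $\omega$ is safe, since $B(\omega)=\varnothing$.

For a functional $\Gamma$, the set of inputs that $\Gamma$ maps into $B(L)$ is an intersection of effectively open sets. These sets say that the output has length at least $l$ (for $l\in\omega$), and that it has a prefix enumerated into $U_n$ (for $n\in L$). So the complement is the union of a sequence of $\Pi^0_1$ classes whose indices are computable from $L$.

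\begin{lemma}\label{l:closure}
Let $L$ be safe, let $\Psi$ be total on a box $\Delta$, and let $\Gamma$ be a binary functional. There is a safe set $L'$, arithmetical in $L$, such that $a\in B(L')$ whenever
\[
\{\bar X\in\Delta:\Gamma(a,\Psi(\bar X))\in B(L)\}\quad\text{is dense in }\Delta .
\]
\end{lemma}

\begin{proof}
Write the set of pairs that $\Gamma$ does not map into $B(L)$ as a union of $\Pi^0_1$ classes $K^0,K^1,\ldots$, as above. Put $n$ into $L'$ if
\[
(2^\omega\setminus U_n)\times\Psi(\Delta')\subseteq K^k
\]
for some $k$ and some subbox $\Delta'$ of $\Delta$. This inclusion says that each rectangle removed from $K^k$ misses the product on the left. Hence $L'$ is arithmetical in $L$. If $a\notin U_n$ for some $n\in L'$, then the set in the statement misses a subbox, and so is not dense.

It remains to show that $L'$ is safe. Take any cell $\Psi_0(\Delta_0)$. Shrinking $\Delta_0$, we may choose a subbox $\Delta_1$ of $\Delta$ such that $\Delta_0\times\Delta_1$ is a box. As $L$ is safe, the functional $\Gamma(\Psi_0(\cdot),\Psi(\cdot))$ does not map this box into $B(L)$. So some pair $(y_0,y_1)\in\Psi_0(\Delta_0)\times\Psi(\Delta_1)$ lies in some $K^k$. Lemma~\ref{l:hull} gives a $\Pi^0_1$ class $K_0\ni y_0$ and a subbox $\Delta'$ with $K_0\times\Psi(\Delta')\subseteq K^k$. An index of the complement of $K_0$ belongs to $L'$. Thus $y_0\notin B(L')$, and the cell is not included in $B(L')$.
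\end{proof}

\sect{6} We now define the two mass problems. As in~\cite{bss}, we let the jump of a real carry a path through a computable tree on $\omega$. Here the path certifies a list of safe sets.

A sequence $L_0,L_1,\ldots$ is a \emph{complete list} if all its terms are safe and every safe set that is hyperarithmetical in one of its terms occurs in it. Any enumeration of all the safe hyperarithmetical sets is a complete list. By (Q), being a complete list is a $\Sigma^1_1$ property. So there is a computable tree $S\subseteq\omega^{<\omega}$ such that the complete lists are exactly the sequences
\[
L_j^f=\{n: f(2\langle j,n\rangle)=1\},\qquad f\text{ a path of }S.
\]
(The values of $f$ at odd arguments hold the $\Sigma^1_1$ witness.)

Call $X\in T$ \emph{good} if $E(X)$ is the graph $\{\langle i,f(i)\rangle:i\in\omega\}$ of a path $f$ of $S$, and \emph{bad} otherwise. A member of $T$ is bad if and only if it announces no value for some $i$, or two values for some $i$, or all the entries of a finite sequence outside $S$. So the bad reals form a $\Sigma^0_3$ class, which we write as a union of uniformly $\Pi^0_2$ classes $M_0,M_1,\ldots\subseteq T$. For every $X\in T$ let
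\[
L_j(X)=\{n:\langle 2\langle j,n\rangle,1\rangle\in E(X)\}.
\]
If $X$ is good, these sets form a complete list. Define
\[
C_{2j}=\{X\oplus y: X\in M_j,\ y\in2^\omega\},\qquad
C_{2j+1}=\{X\oplus y: X\in T,\ y\in B(L_j(X))\}.
\]
These classes are uniformly $\Pi^0_2$. For $C_{2j+1}$ this is because $n\in L_j(X)$ is $\Sigma^0_2$ and occurs as the premise in $\forall n\,(n\in L_j(X)\to y\in U_n)$. Finally, put
\[
Q=\Bigl(D\cup\bigcup_k C_k\Bigr)\up,\qquad P=Q\cup T\up .
\]
By (E), the degrees $\dg p=\deg P$ and $\dg q=\deg Q$ belong to $\Ew$, and $\dg p\le\dg q\le\dg d$. The definitions immediately give the following fact.
\begin{itemize}
\item[($*$)] Every $a\in P\setminus Q$ computes a member of $T$. If $X$ is any such member, then $X$ is good, and $a\notin B(L_j(X))$ for all $j$.
\end{itemize}

\begin{lemma}\label{l:nonempty}
$P\ne Q$.
\end{lemma}

\begin{proof}
Fix a path $f$ of $S$, and let $E$ be its graph. The set $H=\{X\in T:E(X)\subseteq E\}$ is nonempty and compact. Each element of $E$ can be announced arbitrarily late, so the reals with $E(X)=E$ are comeager in $H$.

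Fix $j$ and a functional $\Phi$, and let $J=\{X\in H:\Phi(X)\in B(L_j^f)\}$. By Lemma~\ref{l:tree}(a), a member of $T$ outside an effectively open set has a neighborhood outside that set. So effectively open sets meet $T$ in closed sets, and $J$ is closed. If $J$ had interior in $H$, it would include a nonempty set $H\cap[h(\sigma)]$, and therefore the box $T_\sigma$. This contradicts the safety of $L_j^f$. Hence $J$ is nowhere dense in $H$.

By the Baire category theorem, some $X\in H$ with $E(X)=E$ avoids all these sets $J$. It is good, and it computes no member of any $B(L_j(X))$. By Lemma~\ref{l:tree}(b,c), it computes no member of $D$ and no other member of $T$. Thus $X\in P\setminus Q$.
\end{proof}

For a set $A$ of reals, let $A^*$ be the intersection of all the effectively open sets that include $A$. Every $\Pi^0_1$ class that meets $A^*$ also meets $A$. In particular, $A^*$ lies in the topological closure of $A$. A \emph{shadow} of $A$ is a cell included in $A^*$. If $\Psi(\Delta)$ is a shadow of $A$, then so is $\Psi(\Delta')$ for every subbox $\Delta'$.

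\begin{lemma}\label{l:shadow}
Every nonempty $\Sigma^1_1$ set $A\subseteq P\setminus Q$ has a shadow.
\end{lemma}

\begin{proof}
Suppose not. Then for every cell $Y$ there is an $n$ such that $A\subseteq U_n$ and $Y\not\subseteq U_n$. This relation between $n$ and an index of $Y$ is $\Pi^1_1$, and the set of indices of cells is arithmetical. By (S), such an $n$ can be selected hyperarithmetically. The set $L$ of selected numbers is hyperarithmetical and safe, and $A\subseteq B(L)$.

Take $a\in A$, and take a good $X$ computable from $a$. Every complete list contains $L$, so $L=L_j(X)$ for some $j$. This contradicts ($*$).
\end{proof}

\sect{7} The following theorem is the main step.

\begin{theorem}\label{th:join}
Let $A_0$ and $A_1$ be nonempty $\Sigma^1_1$ subsets of $P\setminus Q$. Then $a_0\oplus a_1\notin Q$ for some $a_0\in A_0$ and $a_1\in A_1$.
\end{theorem}

For the proof, write $A_i=\pi G_i$, where $G_i\subseteq2^\omega\times\omega^\omega$ is $\Pi^0_1$ and $\pi$ is the projection to the first coordinate. We give $2^\omega\times\omega^\omega$ its usual complete bounded metric, and consider the following framework.
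\begin{itemize}
\item Items are pairs $F=(F_0,F_1)$ of nonempty closed $\Sigma^1_1$ sets $F_i\subseteq G_i$, as in Gandy--Harrington forcing.
\item $F'$ may follow $F$ if $F_i'\subseteq F_i$ and $\operatorname{diam}F_i'\le\frac12\operatorname{diam}F_i$ for $i=0,1$.
\item Requests are $\Pi^0_1$ classes $K\subseteq2^\omega\times2^\omega$.
\item $F$ is compatible with $K$ if there are shadows $Y_0$ of $\pi F_0$ and $Y_1$ of $\pi F_1$ such that $Y_0\times Y_1\subseteq K$.
\end{itemize}
Note that $\pi F_0\times\pi F_1$ is not required to lie in $K$. A smaller request dominates a larger one. By Lemma~\ref{l:shadow}, every item is compatible with the request $2^\omega\times2^\omega$. Along a valid sequence, each component of the items shrinks to a point. The projections of these two points form the \emph{limit pair} $(a_0,a_1)\in A_0\times A_1$.

We shall use the following observation and its mirror image.
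\begin{itemize}
\item[($**$)] If $F$ is an item, $Y_1$ is a shadow of $\pi F_1$, and $\pi F_0\times Y_1\subseteq K$, then $F$ is compatible with $K$.
\end{itemize}
Indeed, $\pi F_0$ has a shadow by Lemma~\ref{l:shadow}, this shadow lies in the closure of $\pi F_0$, and $K$ is closed.

\begin{lemma}\label{l:move}
\textup{(a)} An item compatible with $K$ may be followed by an item compatible with $K$.

\textup{(b)} If all the items of a valid sequence are compatible with $K$, then its limit pair lies in $K$.
\end{lemma}

\begin{proof}
(a) Let the shadows $\Psi_0(\Delta_0)$ and $\Psi_1(\Delta_1)$ witness the compatibility of $F$ with $K$. Passing to subboxes, assume that $\Delta_0\times\Delta_1$ is a box. Lemma~\ref{l:hull} gives a $\Pi^0_1$ class $K_0$ that meets $\Psi_0(\Delta_0)$, and a shadow $Y_1$ of $\pi F_1$ such that $K_0\times Y_1\subseteq K$. Since $K_0$ meets $(\pi F_0)^*$, it meets $\pi F_0$. Let $F_0'$ be a nonempty intersection of $F_0\cap(K_0\times\omega^\omega)$ with a sufficiently small basic clopen set. By ($**$), the item $(F_0',F_1)$ is compatible with $K$. Now shrink the second component in the same way.

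(b) The closure of $\pi F_0\times\pi F_1$ meets $K$ for each item $F$ of the sequence. These closures shrink to the limit pair, and $K$ is closed.
\end{proof}

\begin{lemma}\label{l:key}
Let $\Phi$ be a binary functional, and let $C$ be one of the classes $D,C_0,C_1,\ldots$ Then the condition ``$\Phi$ does not map the limit pair into $C$'' is enforceable.
\end{lemma}

\begin{proof}
The set of pairs that $\Phi$ maps into $C$ is $\Pi^0_2$. Write its complement as a union of $\Pi^0_1$ classes $K^0,K^1,\ldots$ Let $F$ be compatible with $K$. By Lemma~\ref{l:move}, it suffices to find an index $k$ and an item $F'$, with $F'_0\subseteq F_0$ and $F_1'\subseteq F_1$, that is compatible with $K\cap K^k$. Assume that there are none.

Take shadows $\Psi_i(\Delta_i)$ that witness the compatibility of $F$ with $K$, such that $\Delta_0\times\Delta_1$ is a box. Fix $\bar X_i\in\Delta_i$, and let $y_i=\Psi_i(\bar X_i)$. If $(y_0,y_1)$ belonged to some $K^k$, then Lemma~\ref{l:hull} would show that $F$ itself is compatible with $K\cap K^k$. Hence $\Phi(y_0,y_1)\in C$.

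By Lemma~\ref{l:tree}(b), it follows that $C$ is not $D$. So $C$ is one of the classes $C_0,C_1,\ldots$ Let $\Theta$ and $\Gamma$ be the functionals that output the even and the odd bits of $\Phi$, respectively. Then $\Theta(y_0,y_1)\in T$. By Lemma~\ref{l:tree}(c), this real is a coordinate of $\bar X_0$ or of $\bar X_1$. By symmetry, assume that it is a coordinate of $\bar X_0$.

Apply Lemmas~\ref{l:hull} and~\ref{l:side}, intersect the two $\Pi^0_1$ classes, and take a common subbox. We obtain a $\Pi^0_1$ class $K_0\ni y_0$ and a subbox $\Delta$ of $\Delta_1$ that satisfy the conclusion of Lemma~\ref{l:side} together with
\[
K_0\times\Psi_1(\Delta)\subseteq K .
\]
Since $y_0\in(\pi F_0)^*$, we can choose $a\in\pi F_0\cap K_0$. In particular, $a\in P\setminus Q$.

We claim that the set
\[
I=\{\bar X\in\Delta:\Phi(a,\Psi_1(\bar X))\in C\}
\]
is dense in $\Delta$. Its complement is the union of the closed sets $\{\bar X\in\Delta:(a,\Psi_1(\bar X))\in K^k\}$. Suppose that one of them includes a subbox $\Delta'$, and put
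\[
F_0'=\{(b,w)\in F_0:\{b\}\times\Psi_1(\Delta')\subseteq K\cap K^k\}.
\]
The added restriction on $b$ is closed and arithmetical, and $a$ satisfies it. So $(F_0',F_1)$ is an item. By ($**$) it is compatible with $K\cap K^k$, contrary to our assumption. Thus all these closed sets are nowhere dense, and the claim follows from the Baire category theorem.

For $\bar X\in I$, the value $\Theta(a,\Psi_1(\bar X))$ belongs to $T$. By the conclusion of Lemma~\ref{l:side}, it is the same real $X$ for all $\bar X\in I$, and $X\le_T a$. By ($*$), $X$ is good. Therefore $C=C_{2j+1}$ for some $j$, and
\[
\Gamma(a,\Psi_1(\bar X))\in B(L_j(X))\quad\text{for all }\bar X\in I .
\]
The set $L_j(X)$ is safe. So Lemma~\ref{l:closure} gives a safe set $L'$, arithmetical in $L_j(X)$, with $a\in B(L')$. The list of $X$ is complete, so $L'=L_i(X)$ for some $i$. This contradicts ($*$).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:join}]
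Apply Lemma~\ref{l:game} to the countably many conditions of Lemma~\ref{l:key}. For the resulting limit pair, $a_0\oplus a_1$ computes no member of $D$ or of any $C_k$.
\end{proof}

\sect{8} We can now read off the consequences for $\Ew$.

\begin{theorem}\label{th:nonsplit}
For every nonzero $\dg d\in\Ew$ there are $\dg p,\dg q\in\Ew$ with $\dg0<\dg p<\dg q<\dg d$ such that, for all $\dg x_0,\dg x_1\in\Ew$,
\[
\dg p\le\dg x_0<\dg q\ \text{ and }\ \dg p\le\dg x_1<\dg q\quad\Longrightarrow\quad\dg x_0\vee\dg x_1<\dg q .
\]
In particular, dense splitting fails in $\Ew$.
\end{theorem}

\begin{proof}
Take $\dg p$ and $\dg q$ from section~\textbf{6}. Lemma~\ref{l:nonempty} gives $\dg p<\dg q$. It also shows that the upward closed set $Q$ has no computable members. Neither has $T$, so $\dg p>\dg0$. The real $h(0^\infty)$ announces nothing, so it is bad and lies in $Q$. It computes no member of $D$, and hence $\dg q<\dg d$.

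Let $R_i$ be the upward closure of a $\Pi^0_1$ class of degree $\dg x_i$. Then $Q\subsetneq R_i\subseteq P$. Apply Theorem~\ref{th:join} to the nonempty arithmetical sets $R_i\setminus Q$. The resulting real $a_0\oplus a_1$ belongs to $R_0\cap R_1$ but not to $Q$. Thus $\dg x_0\vee\dg x_1<\dg q$.
\end{proof}

\begin{remark}
The same proof works when $\dg x_0$ and $\dg x_1$ are the degrees of arbitrary $\Sigma^1_1$ sets of reals. Together with~\cite{binns}, the theorem shows that the weak and the strong degrees of nonempty $\Pi^0_1$ classes disagree on an $\forall\exists$-sentence in the language $\{\le,\vee\}$.
\end{remark}

The same pair gives an obstacle to extending embeddings of finite partial orders. Its statement does not mention joins.

\begin{theorem}\label{th:order}
In Theorem~\textup{\ref{th:nonsplit}} one may also require that there is an $\dg r\in\Ew$, with $\dg q<\dg r<\dg d$, such that every $\dg x\in\Ew$ with $\dg p\le\dg x\le\dg d$ satisfies $\dg x\ge\dg q$ or $\dg x\le\dg r$.
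\end{theorem}

\begin{proof}
Since $Z\le_T\dg0'$, the class $\{Z\}$ is $\Pi^0_2$. By (E), $\dg r=\deg(\{Z\}\cup D)$ belongs to $\Ew$. We have $\dg r<\dg d$ because $Z$ computes no member of $D$, and $\dg q\le\dg r$ because $Z$ computes the bad real $h(0^\infty)$. By Lemma~\ref{l:tree}(b--d), this bad real computes neither $Z$ nor a member of $D$. Hence $\dg q<\dg r$.

Let $M$ be a $\Pi^0_1$ class of degree $\dg x$, where $\dg p\le\dg x\le\dg d$ and $\dg x\not\ge\dg q$. Then $M\setminus Q$ is a nonempty arithmetical subset of $P\setminus Q$. It has a shadow $\Psi(\Delta)$, which lies in $M$ because $M$ is closed. The box $\Delta$ contains a tuple of reals of the form $h(\sigma0^\infty)$, and $Z$ computes this tuple. So $Z\in M\up$. Also $D\subseteq M\up$, and therefore $\dg x\le\dg r$.
\end{proof}

\sect{9} Non-splitting pairs occur below every nonzero degree, but not in every interval. The proof of this uses a standard coding by the lengths of blocks.

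\begin{theorem}\label{th:split}
For every nonzero $\dg d\in\Ew$ there are $\dg a<\dg b\le\dg d$ in $\Ew$ such that dense splitting holds in the interval $[\dg a,\dg b]$.
\end{theorem}

\begin{proof}
Using $\dg0'$, we build another perfect tree $g$, whose current leaves always have a common length. In round $e$ there are $2^e$ leaves, and we serve them one at a time, in the order of their addresses. At the $s$th serving step of the construction, the served leaf is extended by $l_s\ge1$ bits so as to defeat the $e$th unary functional. Every other leaf is extended by $0^{l_s-1}1$. We take $l_s$ so large that all the elements of the halting set below $s$ are enumerated within $l_s$ steps. At the end of the round, every leaf is split by appending $0$ and $1$.

No path $g(x)$ computes a member of $D$. On the other hand, any two distinct paths together compute $\dg0'$. Indeed, start the simulation at a step after their separation. At each serving step we know which of the two paths, if any, is served. We read $l_s$ from a path that is not, and at the end of each round we read the next bits of both addresses. Since $\dg0'$ computes a member of $D$, so does the join of any two distinct paths. Consequently, no path computes another one.

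Fix a nonempty $\Pi^0_2$ class $G\subseteq2^\omega$ with no hyperarithmetical members, for instance the class of graphs of paths through Kleene's ill-founded computable tree without hyperarithmetical paths. The set $g(2^\omega\setminus G)$ is $\Sigma^0_3$. By (E), the degrees
\[
\dg a=\deg\bigl(D\cup g(2^\omega)\bigr),\qquad \dg b=\deg\bigl(D\cup g(2^\omega\setminus G)\bigr)
\]
belong to $\Ew$. Any $g(x)$ with $x\in G$ witnesses that $\dg a<\dg b$.

Now let $\dg a\le\dg u<\dg v\le\dg b$ in $\Ew$, and let $M$ and $N$ be $\Pi^0_1$ classes of degrees $\dg u$ and $\dg v$. Consider the set of all $x$ such that $g(x)$ is computed by a member of $M\up\setminus N\up$. It is a nonempty $\Sigma^1_1$ subset of $G$. A $\Sigma^1_1$ singleton is hyperarithmetical, so this set has two elements, which extend incompatible strings $\sigma_0$ and $\sigma_1$. Put
\[
R_i=N\cup\{y\oplus g(x):y\in M,\ x\in[\sigma_i]\},\qquad i=0,1 .
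\]
By (E), $\deg R_i\in\Ew$. By the choice of $\sigma_i$, we have $\dg u\le\deg R_i<\dg v$. A real in $R_0\up\cap R_1\up$ either lies in $N\up$ or computes two distinct paths. In the second case it lies in $D\up$, which is included in $N\up$. Hence $\deg R_0\vee\deg R_1=\dg v$, and this also implies that both degrees are strictly above $\dg u$.
\end{proof}

Two questions are not settled by these arguments. One is whether $\dg q$ in a non-splitting pair can be the greatest element of $\Ew$. The other is whether the $\forall\exists$-theory of $\Ew$ as a partial order is decidable, as it is for the strong degrees~\cite{colekihara}; a decision procedure would have to account for Theorem~\ref{th:order}.

\end{document}
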